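\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\E{\mathbb E}
\def\R{\mathcal R}
\def\ep{\epsilon}

\begin{document}

\title[Furstenberg's problem for multiplicative systems]{Furstenberg's disjointness problem for multiplicative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37B05; 37A44; 05D10}

\begin{abstract}
In this paper we determine when an action $(S_n)_{n\in\N}$ of the multiplicative semigroup of natural numbers, with dense minimal points, is topologically disjoint from a minimal system $(Y,T)$. Namely, the sequence $(S_nx,T^ny)$ is dense for generic $x$ and every $y$ unless a finite cyclic factor of $Y$ prevents it. No assumption is made on the entropy of either system or on the number of generators. For finitely generated actions we obtain a version which holds at every point.

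The proof rests on a van der Waerden theorem whose parameter does not depend on the length: for every piecewise syndetic set there is $q$ such that the set contains arbitrarily long progressions $pn,p(n+q),\ldots,p(n+Lq)$ with $p$ prime. As an application, every orbit of every minimal system is dense along the integers with an even number of prime factors.
\end{abstract}

\maketitle

\section{Introduction}

Furstenberg \cite{Fur67} introduced {\em disjointness} to express that two dynamical systems have nothing in common. Here a {\em topological dynamical system} (t.d.s.) is a compact metric space together with a continuous surjection. Two t.d.s. are disjoint when no proper closed invariant subset of their product projects onto both of them.

Problem G of \cite{Fur67} asks which systems are disjoint from every minimal system. Huang and Ye \cite{HY05} proved that such a system has dense minimal points, and is weakly mixing if it is transitive. Oprocha \cite{O19} found a general sufficient condition. Huang, Shao and Ye \cite{HSY20} then characterized the transitive members of the class, and Huang, Shao, Xu and Ye \cite{HSXY} gave an intrinsic description of the whole class. For group actions see \cite{GTWZ}.

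In these works the two systems are actions of the same semigroup. Bergelson and Richter \cite{BR} proposed that actions of $(\N,+)$ and actions of $(\N,\times)$ should be disjoint {\em from each other}. They conjectured that $f(S_nx)$ and $g(T^ny)$ are asymptotically uncorrelated when $T$ has zero entropy, the multiplicative action $S$ is finitely generated, and one of the two is aperiodic. This extends Sarnak's conjecture. They also asked what happens for actions which are not finitely generated. On the topological side, Glasscock, Koutsogiannis and Richter \cite{GKR} showed that the return time sets of a {\em generic} point of a minimal system are multiplicatively rich.

Topological disjointness requires control of {\em every} point of the minimal system. Indeed, let $x$ be a transitive point of a t.d.s. $(X,R)$ and let $(Y,T)$ be minimal. It is immediate from the definition that the two systems are disjoint if and only if $(R^nx,T^ny)_n$ is dense in $X\times Y$ for every $y\in Y$. This form of the definition makes sense for multiplicative actions as well.

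By a {\em multiplicative system} $(X,S)$ we mean a compact metric space $X$ with homeomorphisms $S_n$, $n\in\N$, such that $S_{mn}=S_mS_n$. Setting $S_{u/v}=S_uS_v^{-1}$ gives an action of the group $\Q_{>0}$. We say that $(X,S)$ is {\em disjoint} from a minimal t.d.s. $(Y,T)$ if there is $x\in X$ such that
\begin{equation}\label{eq-dense}
\{(S_nx,T^ny):n\in\N\}\ \text{ is dense in }X\times Y
\end{equation}
for every $y\in Y$. Furstenberg's problem then takes the following form.

\medskip
\noindent{\bf Problem.} {\em Which multiplicative systems are disjoint from a given minimal system, and which are disjoint from all of them?}
\medskip

There is an obvious obstruction. Call $Q\in\N$ a {\em period} of $(Y,T)$ if the rotation $j\mapsto j+1$ of $\Z/Q\Z$ is a factor of $(Y,T)$. In this case $T^ny$ determines $n$ modulo $Q$, so the group
$$\Gamma_Q=\{u/v:\ u,v\in\N,\ u\equiv v\equiv1\pmod Q\}$$
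has to act topologically transitively on $X$. Our main theorem says that there is no other obstruction.

\begin{thm}\label{main}
Let $(X,S)$ be a multiplicative system with dense minimal points and let $(Y,T)$ be a minimal t.d.s. Then the following statements are equivalent.
\begin{enumerate}
\item $(X,S)$ is disjoint from $(Y,T)$.
\item There is a dense $G_\delta$ set of points $x\in X$ such that \eqref{eq-dense} holds for every $y\in Y$.
\item \eqref{eq-dense} holds for some $(x,y)\in X\times Y$.
\item $\Gamma_Q$ acts topologically transitively on $X$ for every period $Q$ of $(Y,T)$.
\end{enumerate}
In particular, $(X,S)$ is disjoint from all minimal systems if and only if every $\Gamma_Q$ acts topologically transitively. Moreover, every minimal multiplicative system is disjoint from every totally minimal t.d.s.
\end{thm}

Thus the topological counterpart of the principle of Bergelson and Richter holds with no restriction on the complexity of either system. Recall from \cite{BR} that $(X,S)$ is {\em finitely generated} if $\{S_p:p\text{ prime}\}$ is finite. For such systems, and for equicontinuous ones, we can also treat every $x$.

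\begin{thm}\label{every}
Let $(X,S)$ be a multiplicative system such that the family $\{S_p^{-1}:p\text{ prime}\}$ is equicontinuous, and let $(Y,T)$ be a minimal t.d.s. Assume that $\Gamma_Q$ acts minimally on $X$ for every period $Q$ of $(Y,T)$. Then for all $x\in X$, $y\in Y$ and all nonempty open sets $U\subset X$, $V\subset Y$, the set
$$\{n\in\N:S_nx\in U,\ T^ny\in V\}$$
has positive lower density.
\end{thm}

Both theorems come from the following combinatorial result, in a slightly more precise form (Proposition \ref{comb}).

\begin{thm}\label{vdw}
Let $A\subset\N$ be piecewise syndetic. Then there is $q\in\N$ with the following property. For every $L\in\N$ there are infinitely many primes $p$ such that
$$pn,\ p(n+q),\ p(n+2q),\ \ldots,\ p(n+Lq)\in A\quad\text{for some }n\in\N.$$
\end{thm}

The point is that $q$ does not depend on $L$. This is a partition phenomenon with no density version: it fails for some sets of lower density arbitrarily close to $1$ (Example \ref{ex-density}). Behind it is a recurrence theorem for finite covers. Throughout, $p$ denotes a prime and $\E$ an average over the indicated finite set.

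\begin{thm}\label{rec}
Let $T$ be an invertible measure preserving transformation of a standard probability space $(X,\mu)$, and let $A_1,\ldots,A_k$ be measurable sets whose union has measure $1$. Then there are $i$ and $q\in\N$ such that for every $L\in\N$,
$$\lim_{N\to\infty}\E_{p\le N}\ \mu\big(A_i\cap T^{-qp}A_i\cap\cdots\cap T^{-Lqp}A_i\big)>0.$$
\end{thm}

As applications we show that $(R^{\Omega(n)}x,T^ny)$ is dense for any minimal homeomorphism $R$, any minimal t.d.s. $(Y,T)$ and any $x,y$, where $\Omega(n)$ is the number of prime factors of $n$ counted with multiplicity. We also show that every completely multiplicative function with values in a finite abelian group is constant on arbitrarily long progressions with one fixed difference. For the Liouville function such statements would follow from Chowla's conjecture. Our proofs use no information on correlations of multiplicative functions, which is why they apply to arbitrary actions.

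\begin{rem}
We pass from Theorem \ref{rec} to Theorem \ref{vdw} by a simple case of the entropy decrement argument of Tao \cite{Tao}, in the conditional form of Tao and Ter\"av\"ainen \cite{TT}. The idea of combining that argument with nilfactors and multiple averages along the primes is due to Frantzikinakis and Host \cite{FH} and to \cite{TT}.

The new step is the proof of Theorem \ref{rec}. It is easy to find $q$ for an {\em open} subset of the pro-nilfactor, but the sets $A_i$ are only measurable, and approximating them by open sets makes $q$ depend on $L$. We show that averaging along the primes {\em twice} turns measurable functions into continuous ones (Lemma \ref{regular}). An exhaustion argument then selects one $A_i$ which can be treated as if it were open.
\end{rem}

The paper is organized as follows. Section 2 collects notation and the known results which we use. Section 3 contains the proofs of the four theorems. Applications and examples are given in Section 4.

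\section{Preliminary}

We write $\N=\{1,2,\ldots\}$. The {\em lower density} of $A\subset\N$ is $\liminf_N|A\cap[1,N]|/N$. The set $A$ is {\em piecewise syndetic} if the union of finitely many translates of $A$ contains arbitrarily long intervals. In any finite partition of $\N$ some cell is piecewise syndetic.

\subsection{Minimal systems and their periods}\
\medskip

A t.d.s. $(Y,T)$ is {\em minimal} if all its orbits are dense, and {\em totally minimal} if $(Y,T^d)$ is minimal for all $d\in\N$. A totally minimal system has no period other than $1$.

Let $(Y,T)$ be minimal and fix $y_0\in Y$. For each period $Q$ there is a unique factor map $\pi_Q:Y\to\Z/Q\Z$ with $\pi_Q(y_0)=0$. The set of periods is closed under least common multiples, and the maps $\pi_Q$ are compatible. So they define a factor map $\pi$ from $Y$ onto the rotation by $1$ on $K=\varprojlim\Z/Q\Z$.

\begin{lem}\label{periods}
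Let $(Y,T)$ be minimal and let $V\subset Y$ be nonempty and open. Then there are a period $Q$ and $c\in\Z/Q\Z$ with the following property. For each multiple $d\in\N$ of $Q$ there is $L(d)\in\N$ such that for every $z\in\pi_Q^{-1}(c)$, one of the points $T^{hd}z$, $0\le h\le L(d)$, lies in $V$.
\end{lem}

\begin{proof}
Take a closed set $V'\subset V$ with nonempty interior. Finitely many sets $T^{-j}V'$ cover $Y$, so finitely many translates of the closed set $\pi(V')$ cover $K$. Hence $\pi(V')$ has nonempty interior. Choose $Q$ and $c$ so that $\pi(V')$ contains every point of $K$ which is congruent to $c$ modulo $Q$.

Let $Q\mid d$ and let $Y_0$ be a $T^d$-minimal subset of $Y$. The sets $T^jY_0$ are $T^d$-minimal, pairwise equal or disjoint, and cyclically permuted by $T$, and they cover $Y$. So they are the fibres of $\pi_{Q'}$ for some period $Q'$. As $\pi_Q$ is constant on each of them, $Q\mid Q'$. Each of these fibres which lies in $\pi_Q^{-1}(c)$ meets $V'$. Therefore the open sets $T^{-hd}V$, $h\ge0$, cover the compact set $\pi_Q^{-1}(c)$.
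\end{proof}

\subsection{Multiplicative systems}\
\medskip

Let $(X,S)$ be a multiplicative system and let $\Gamma$ be a subgroup of $\Q_{>0}$. We say that $\Gamma$ acts {\em topologically transitively} if for all nonempty open $U,U'\subset X$ there is $\gamma\in\Gamma$ with $U\cap S_\gamma U'\ne\emptyset$. A {\em $\Gamma$-minimal set} is a nonempty closed $\Gamma$-invariant set in which every $\Gamma$-orbit is dense. The {\em minimal points} of $(X,S)$ are the points of the $\Q_{>0}$-minimal sets. Put
$$M_Q=\{n\in\N:n\equiv1\pmod Q\}.$$
Note that $u/v\in\Gamma_Q$ whenever $u,v\in\N$ are coprime to $Q$ and congruent modulo $Q$.

\begin{lem}\label{mult}
Let $(X,S)$ be a multiplicative system, $Q\in\N$, and $U\subset X$ an open set.
\begin{enumerate}
\item If $U$ contains a minimal point, then $U$ meets a $\Gamma_Q$-minimal set.
\item If $U$ meets a $\Gamma_Q$-minimal set $X_0$, then there is a finite set $F\subset M_Q$ such that $X_0\subset\bigcup_{m\in F}S_mU$ and $X_0\subset\bigcup_{m\in F}S_m^{-1}U$.
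\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $X_1$ be a $\Q_{>0}$-minimal set meeting $U$, and let $X_2\subset X_1$ be $\Gamma_Q$-minimal. The sets $S_\gamma X_2$, $\gamma\in\Q_{>0}$, are $\Gamma_Q$-minimal and their union is dense in $X_1$.

(2) Cover $X_0$ by finitely many sets $S_{u_j/v_j}U$ with $u_j,v_j\in M_Q$. Apply to this cover the map $S_v$ with $v=\prod_jv_j$, and the map $S_u^{-1}$ with $u=\prod_ju_j$.
\end{proof}

\subsection{Nilsystems}\
\medskip

A {\em nilmanifold} is a quotient $G/\Lambda$ of a nilpotent Lie group by a discrete cocompact subgroup. It need not be connected. A {\em nilsystem} is a translation on a nilmanifold with its Haar measure. An ergodic nilsystem is minimal and uniquely ergodic. By a {\em pro-nilsystem} $(Z,\nu,T)$ we mean the topological inverse limit of a sequence of ergodic nilsystems, of any steps, with its unique invariant measure. This measure is ergodic and has full support.

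\begin{thm}[Leibman {\cite[Section 2]{Lei}}]\label{leibman}
Let $\sigma,\tau$ be commuting elements of $G$ and $z\in G/\Lambda$. Then the orbit closure of $z$ under $\langle\sigma,\tau\rangle$ is a submanifold $Hz$, where $H$ is a closed subgroup of $G$ containing $\sigma$ and $\tau$. The action of $\langle\sigma,\tau\rangle$ on $Hz$ is minimal and uniquely ergodic, and its invariant measure is $H$-invariant.
\end{thm}

The next result will be needed only for nilsystems. See \cite{Fr} for its ergodic counterpart.

\begin{thm}[{\cite[Theorem C]{GHSWY}}]\label{odd}
Let $R$ be a homeomorphism of a compact metric space $C$ such that $R^k$ is minimal, and let $\tau={\rm id}\times R\times\cdots\times R^L$. Then the diagonal of $C^{L+1}$ has the same orbit closure under $\tau$ as under $\tau^k$.
\end{thm}

We write $T^nf$ for $f\circ T^n$. Measure preserving systems are invertible and defined on standard probability spaces.

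\begin{thm}[Host--Kra \cite{HK}, Ziegler \cite{Z07}; see also {\cite[Appendix A]{FH}}]\label{hk}
Every ergodic system $(X,\mu,T)$ has a factor $Z$, isomorphic to a pro-nilsystem, with the following property. For distinct nonzero integers $a_1,\ldots,a_l$ and $f_1,\ldots,f_l\in L^\infty(\mu)$, the averages $\E_{n\le N}\prod_jT^{a_jn}f_j$ converge in $L^2(\mu)$, and the limit does not change when each $f_j$ is replaced by $\E(f_j\mid Z)$.
\end{thm}

\subsection{Averages along the primes}\
\medskip

The following theorem rests on the work of Green, Tao and Ziegler on the Gowers uniformity of the von Mangoldt function.

\begin{thm}[Frantzikinakis--Host--Kra {\cite[Theorem 1.3, Lemma 2.1, Proposition 3.6]{FHK}}]\label{fhk}
Let $(X,\mu,T)$ be a measure preserving system, ${\bf a}=(a_1,\ldots,a_l)$ a tuple of distinct nonzero integers, and $f_1,\ldots,f_l\in L^\infty(\mu)$. Then the limit
$$D_{\bf a}(f_1,\ldots,f_l)=\lim_{N\to\infty}\E_{p\le N}\prod_{j=1}^lT^{a_jp}f_j$$
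exists in $L^2(\mu)$. With $W=\prod_{p<w}p$, it is equal to
$$\lim_{w\to\infty}\ \lim_{N\to\infty}\ \E_{n\le N,\,(n,W)=1}\prod_{j=1}^lT^{a_jn}f_j.$$
\end{thm}

We call $D_{\bf a}(f_1,\ldots,f_l)$ a {\em dual function} of $f_1,\ldots,f_l$. For $l=1$ we write $K_af=D_{(a)}(f)$. The operator $K_a$ is linear and positive, and $K_a1=1$. If all $f_j$ and $f_j'$ take values in $[0,1]$, then the inequality $|\prod s_j-\prod s_j'|\le\sum|s_j-s_j'|$ for numbers in $[0,1]$ gives
\begin{equation}\label{eq-lip}
|D_{\bf a}(f_1,\ldots,f_l)-D_{\bf a}(f_1',\ldots,f_l')|\le\sum_{j=1}^lK_{a_j}|f_j-f_j'|\quad\text{a.e.}
\end{equation}
For $q,L\in\N$ let
$$I_{q,L}(f_0,\ldots,f_L)=\lim_{N\to\infty}\E_{p\le N}\int\prod_{h=0}^LT^{hqp}f_h\,d\mu .$$
Since $\mu$ is invariant, for each $0\le j\le L$ we have
\begin{equation}\label{eq-dual}
I_{q,L}(f_0,\ldots,f_L)=\int f_j\,D_j\,d\mu,
\end{equation}
where $D_j$ is the dual function of $(f_h)_{h\ne j}$ with exponents $((h-j)q)_{h\ne j}$.

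Suppose that $\mu$ is ergodic, and let $Z$ be the factor in Theorem \ref{hk}. Applying that theorem on each residue class modulo $W$, we see that $D_{\bf a}(f_1,\ldots,f_l)$ does not change when each $f_j$ is replaced by $\E(f_j\mid Z)$. Hence by \eqref{eq-dual},
\begin{equation}\label{eq-char}
I_{q,L}(f_0,\ldots,f_L)=I_{q,L}\big(\E(f_0\mid Z),\ldots,\E(f_L\mid Z)\big).
\end{equation}

\section{Main results}

\subsection{Basic lemmas}\
\medskip

In this subsection $(Z,\nu,T)$ is a pro-nilsystem. A function which agrees almost everywhere with a continuous function is identified with it. Since $\nu$ has full support, the continuous functions form a closed subspace of $L^\infty(\nu)$.

The first lemma follows from the known description of multiple averages on nilsystems (compare \cite{Z05,FH}). We include a proof.

\begin{lem}\label{nil}
\begin{enumerate}
\item Dual functions of continuous functions $Z\to[0,1]$ are continuous.
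\item For every nonempty open set $O\subset Z$ there are $q\in\N$ and a continuous $\psi:Z\to[0,1]$, vanishing outside $O$, such that $I_{q,L}(\psi,\ldots,\psi)>0$ for all $L\in\N$.
\end{enumerate}
\end{lem}

\begin{proof}
Every continuous function $Z\to[0,1]$ is a uniform limit of such functions lifted from the nilsystems which define $Z$. Every nonempty open set contains the preimage of a nonempty open subset of one of these nilsystems. So, in view of \eqref{eq-lip}, we may assume that $Z$ is an ergodic nilsystem.

On $Z^{l+1}$ let $\sigma=T\times\cdots\times T$ and $\tau={\rm id}\times T^{a_1}\times\cdots\times T^{a_l}$. Let $\Delta$ be the diagonal and $\nu_\Delta$ the copy of $\nu$ on it. For $k\in\N$ let $P_k$ be the closure of $\bigcup_{n\in\Z}\tau^{kn}\Delta$. It is the orbit closure of any point of $\Delta$ under $\langle\sigma,\tau^k\rangle$. By Theorem \ref{leibman} it is minimal for this group and carries a unique invariant measure $\eta_k$. Consequently
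$$\E_{n\le N}\ \tau^{kn}\nu_\Delta\longrightarrow\eta_k\quad\text{in the weak$^*$ topology.}$$

The set $P_1=Hz$ is a compact manifold. It is the union of the sets $\tau^bP_k$, $0\le b<k$, which are pairwise equal or disjoint. So $P_k$ is a union of connected components of $P_1$, and $\eta_k$ is the normalized restriction of $\eta_1$ to $P_k$. Choose $r$ such that $\tau^r$ preserves each component of $P_1$. Then $P_k=P_r$ whenever $r\mid k$.

If $W$ is divisible by all prime factors of $r$, then the integers coprime to $W$ form a union of classes modulo $rW$, and they are equidistributed among the reduced classes modulo $r$. Thus Theorem \ref{fhk} gives, for continuous $f_0,\ldots,f_l$,
\begin{equation}\label{eq-eta}
\int f_0\,D_{\bf a}(f_1,\ldots,f_l)\,d\nu=\int_{P_1}f_0\otimes\cdots\otimes f_l\,d\eta,\qquad\eta=\E_{b\in(\Z/r\Z)^\times}\tau^b\eta_r .
\end{equation}
The measure $\eta$ has a locally constant density with respect to $\eta_1$.

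(1) The projection $P_1\to Z$ to the coordinate $0$ is smooth, onto and $H$-equivariant. Since $H$ is transitive on $P_1$, this map has constant rank, so it is a submersion. The measures $\eta_1$ and $\nu$ have smooth positive densities. By \eqref{eq-eta}, the measure $D_{\bf a}(f_1,\ldots,f_l)\,\nu$ is the image of $(1\otimes f_1\otimes\cdots\otimes f_l)\,\eta$ under the projection. A submersion between compact manifolds sends a measure with continuous density to a measure with continuous density, as one sees by a partition of unity and Fubini's theorem. This proves (1).

(2) Let $q$ be the number of components of $Z$, and take ${\bf a}=(q,2q,\ldots,Lq)$. On each component the map $T^q$ is minimal. By connectedness it is totally minimal there. Theorem \ref{odd}, applied on each component, shows that $P_k=P_1$ for all $k$. Hence $\eta=\eta_1$, and the support of $\eta$ contains $\Delta$. By \eqref{eq-eta}, $I_{q,L}(\psi,\ldots,\psi)>0$ for every nonzero continuous $\psi\ge0$ and every $L$.
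\end{proof}

The Fourier multiplier of the primes is not square summable over the rationals, but its square is. This is the reason for averaging twice.

\begin{lem}\label{twice}
For nonzero integers $a,b$ there is a constant $C_{a,b}$ such that $\|K_aK_bf\|_\infty\le C_{a,b}\|f\|_2$ for all $f\in L^\infty(\nu)$.
\end{lem}

\begin{proof}
For $\theta\in\mathbb R/\Z$ let $\kappa(\theta)=\lim_N\E_{p\le N}e^{2\pi ip\theta}$. By Vinogradov's theorem, $\kappa(\theta)=0$ for irrational $\theta$. By the prime number theorem in progressions and the value of the Ramanujan sum, $|\kappa(\theta)|\le1/\varphi(d)$ if $\theta$ has order $d$. Here $\varphi$ is Euler's function. Hence
$$\sum_{\theta\in\Q/\Z}|\kappa(a\theta)|^4\le|a|\sum_{d=1}^\infty\varphi(d)^{-3}<\infty .$$
Let $\Theta$ be the set of $\theta\in\Q/\Z$ such that $e^{2\pi i\theta}$ is an eigenvalue of $T$. By ergodicity, the corresponding eigenspace is spanned by a function $e_\theta$ with $|e_\theta|=1$. The spectral theorem gives
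$$K_aK_bf=\sum_{\theta\in\Theta}\kappa(a\theta)\kappa(b\theta)\langle f,e_\theta\rangle e_\theta .$$
By the inequalities of H\"older and Bessel,
$$\|K_aK_bf\|_\infty\le\Big(\sum_\theta|\kappa(a\theta)|^4\Big)^{1/4}\Big(\sum_\theta|\kappa(b\theta)|^4\Big)^{1/4}\|f\|_2 .$$
\end{proof}

\begin{de}
Let $\R$ be the set of measurable functions $g:Z\to[0,1]$ with the following property. For every $\ep>0$ and every finite $F\subset\Z\setminus\{0\}$ there is a continuous $g':Z\to[0,1]$ such that
$$\big\|K_a|g-g'|\big\|_\infty<\ep\quad\text{for all }a\in F.$$
\end{de}

\begin{lem}\label{regular}
\begin{enumerate}
\item $\R$ contains the continuous functions $Z\to[0,1]$. It is closed under finite products and countable convex combinations.
\item Dual functions of measurable functions $Z\to[0,1]$ belong to $\R$.
\item Dual functions of members of $\R$ are continuous.
\end{enumerate}
\end{lem}

\begin{proof}
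(1) The first assertion is clear. For products use the positivity of $K_a$ and the inequality $|g_1g_2-g_1'g_2'|\le|g_1-g_1'|+|g_2-g_2'|$. In the same way $\R$ is convex. It is closed under uniform limits because $\|K_af\|_\infty\le\|f\|_\infty$.

(2) Let $D=D_{\bf a}(f_1,\ldots,f_l)$. Take continuous $f_j':Z\to[0,1]$ and put $D'=D_{\bf a}(f_1',\ldots,f_l')$. By Lemma \ref{nil}, $D'$ is a continuous function $Z\to[0,1]$. By \eqref{eq-lip} and Lemma \ref{twice}, for each $a\ne0$,
$$\big\|K_a|D-D'|\big\|_\infty\le\sum_j\big\|K_aK_{a_j}|f_j-f_j'|\big\|_\infty\le\sum_jC_{a,a_j}\|f_j-f_j'\|_2 .$$
By the choice of the $f_j'$, the right side can be made arbitrarily small for finitely many $a$ at once.

(3) Let $g_1,\ldots,g_l\in\R$. By \eqref{eq-lip} and the definition of $\R$, the function $D_{\bf a}(g_1,\ldots,g_l)$ is a limit in $L^\infty(\nu)$ of dual functions of continuous functions. These are continuous by Lemma \ref{nil}.
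\end{proof}

The last lemma selects the member of the cover.

\begin{lem}\label{select}
Let $f_1,\ldots,f_k:Z\to[0,1]$ be measurable functions with $f_1+\cdots+f_k>0$ a.e. Then there are an index $i$, a function $g\in\R$ and a nonempty open set $O\subset Z$ such that
\begin{enumerate}
\item[(a)] $\int_{O'}g\,d\nu>0$ for every nonempty open set $O'\subset Z$;
\item[(b)] if $u\in\R$ vanishes outside $O$ and $\int gu\,d\nu>0$, then $\int guf_i\,d\nu>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $i\in\{1,\ldots,k+1\}$ be the largest index for which some $g\in\R$ satisfies (a) and has $gf_j=0$ a.e. for all $j<i$. The index $1$ qualifies, with $g=1$. The index $k+1$ does not, since it would force $g=0$ a.e. So $i\le k$. Fix a corresponding $g$.

Let $(O_m)_{m\ge1}$ be a base of nonempty open sets, and assume that (b) fails for each of them. Then there are $u_m\in\R$, vanishing outside $O_m$, with $\int gu_m\,d\nu>0$ and $gu_mf_i=0$ a.e. The function
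$$\tilde g=g\sum_{m=1}^\infty2^{-m}u_m$$
belongs to $\R$ by Lemma \ref{regular}(1). It satisfies (a), and $\tilde gf_j=0$ a.e. for all $j\le i$. This contradicts the choice of $i$.
\end{proof}

\subsection{Recurrence along a fixed dilate of the primes}\
\medskip

\begin{proof}[Proof of Theorem \ref{rec}]
Assume first that $\mu$ is ergodic. Let $Z$ be the factor in Theorem \ref{hk} and put $f_j=\E(1_{A_j}\mid Z)$. Then $\sum_jf_j\ge1$ a.e. Take $i$, $g$ and $O$ from Lemma \ref{select}. For this $O$ take $q$ and $\psi$ from Lemma \ref{nil}(2). Now let $L\in\N$ be arbitrary, and write $I=I_{q,L}$. We start from
$$I(\psi,\ldots,\psi)>0$$
and change the entries one at a time.

\medskip
\noindent{\em Step 1: $I(g\psi,\ldots,g\psi)>0$.}
Consider a tuple on which $I$ is positive, whose entries are $\psi$ or $g\psi$, and whose $j$-th entry is $\psi$. By \eqref{eq-dual}, $\int\psi D_j\,d\nu>0$. All entries lie in $\R$, so $D_j$ is continuous by Lemma \ref{regular}(3). Hence $\{\psi D_j>0\}$ is a nonempty open set, and (a) gives $\int g\psi D_j\,d\nu>0$. That is, $I$ stays positive when the $j$-th entry is replaced by $g\psi$. We do this for $j=0,\ldots,L$.

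\medskip
\noindent{\em Step 2: $I(g\psi f_i,\ldots,g\psi f_i)>0$.}
Consider a tuple on which $I$ is positive, whose entries are $g\psi$ or $g\psi f_i$, and whose $j$-th entry is $g\psi$. By \eqref{eq-dual}, $\int g\psi D_j\,d\nu>0$. By Lemma \ref{regular}(1) and (2), the function $u=\psi D_j$ lies in $\R$. It vanishes outside $O$, so (b) gives $\int g\psi f_iD_j\,d\nu>0$. That is, $I$ stays positive when the $j$-th entry is replaced by $g\psi f_i$. Again we do this for $j=0,\ldots,L$.

\medskip
Since $0\le g\psi f_i\le f_i$, we get $I(f_i,\ldots,f_i)>0$. By \eqref{eq-char} this proves the ergodic case.

In general let $\mu=\int\mu_\omega\,d\omega$ be the ergodic decomposition. Let $c_{i,q,L}(\omega)\ge0$ be the limit in the theorem for the measure $\mu_\omega$. It is a measurable function of $\omega$. For almost every $\omega$ there is a pair $(i,q)$ with $c_{i,q,L}(\omega)>0$ for all $L$. There are countably many pairs, so one pair works on a set of $\omega$ of positive measure. By bounded convergence the limit for $\mu$ is $\int c_{i,q,L}(\omega)\,d\omega$, and for this pair it is positive for all $L$.
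\end{proof}

\subsection{An entropy lemma and the combinatorial theorem}\
\medskip

Theorem \ref{rec} provides progressions with difference $qp$. We also need their first term to be divisible by $p$. If this failed, the process would carry information about the position modulo $p$, and a process of finite entropy cannot do so for too many primes. The argument is adapted from \cite{Tao,TT}.

\begin{lem}\label{entropy}
Let $(X,\mu,T)$ be a measure preserving system. Assume that for each prime $p$ there is a measurable map $r_p:X\to\Z/p\Z$ with $r_p\circ T=r_p+1$. Let $E\subset X$ be measurable, $q,L\in\N$, and
$$E^{(p)}=\bigcap_{h=0}^LT^{-hqp}E,\qquad\mathcal B=\big\{p:\ \mu\big(E^{(p)}\cap\{r_p=0\}\big)=0\big\}.$$
Then
$$\sum_{p\in\mathcal B}\frac{\mu(E^{(p)})}p\le2(qL+1)\log2 .$$
\end{lem}

\begin{proof}
The joint distribution of finitely many $r_p$ is invariant under adding $1$. By the Chinese remainder theorem, the $r_p$ are therefore independent and uniformly distributed.

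Put $J=qL+1$ and
$$\alpha_m=\bigvee_{0\le j<J2^m}T^{-j}\{E,X\setminus E\}.$$
Let $\beta_m$ be the partition generated by the $r_p$ with $p\le2^m$. Then $T^{-1}\beta_m=\beta_m$. For $m\ge1$ define
$$s_m=\frac{H(\alpha_m\mid\beta_{m-1})}{J2^m}\in[0,\log2].$$

Let $p\in\mathcal B_m:=\mathcal B\cap(2^{m-1},2^m]$. The set $B_p(x)=\{0\le j<p:T^jx\in E^{(p)}\}$ depends only on the atom of $\alpha_m$ containing $x$, and $\int|B_p|\,d\mu=p\,\mu(E^{(p)})$. Since $p\in\mathcal B$, for almost every $x$ we have $r_p(x)\ne-j$ for all $j\in B_p(x)$. Hence
$$H(r_p\mid\alpha_m)\le\int\log\big(p-|B_p|\big)\,d\mu\le\log p-\mu(E^{(p)}).$$
For the other primes we use $H(r_p\mid\alpha_m)\le\log p$. By the chain rule and the independence of the $r_p$,
\begin{align*}
H(\alpha_m\mid\beta_{m-1})-H(\alpha_m\mid\beta_m)&=H(\beta_m\mid\beta_{m-1})-H(\beta_m\mid\alpha_m\vee\beta_{m-1})\\
&\ge\sum_{2^{m-1}<p\le2^m}\big(\log p-H(r_p\mid\alpha_m)\big)\ \ge\sum_{p\in\mathcal B_m}\mu(E^{(p)}).
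\end{align*}
As $\beta_m$ is invariant, $H(\alpha_{m+1}\mid\beta_m)\le2H(\alpha_m\mid\beta_m)$. Therefore
$$s_m-s_{m+1}\ge\frac1{J2^m}\sum_{p\in\mathcal B_m}\mu(E^{(p)})\ge\frac1{2J}\sum_{p\in\mathcal B_m}\frac{\mu(E^{(p)})}p .$$
Summing over $m$ gives the result.
\end{proof}

\begin{prop}\label{comb}
Let $\Phi_j\subset\N$ be finite intervals with $|\Phi_j|\to\infty$. Let $A_1,\ldots,A_k\subset\N$, and assume that finitely many translates of these sets cover $\bigcup_j\Phi_j$. Then there are $i$ and $q\in\N$ such that for every $L\in\N$ there are infinitely many primes $p$ with
$$\limsup_{j\to\infty}\frac{\big|\{n\in\N:\ pn\in\Phi_j,\ p(n+hq)\in A_i\text{ for }0\le h\le L\}\big|}{|\Phi_j|}>0 .$$
\end{prop}

\begin{proof}
Let $X=(\{0,1\}^\Z)^k\times\prod_p\Z/p\Z$. Let $T$ act by the shift on each of the first $k$ coordinates and by adding $1$ on the others. Denote the coordinate in $\Z/p\Z$ by $r_p$, and put $x_0=(1_{A_1},\ldots,1_{A_k},0)$. Let $E_i$ be the clopen set of points whose $i$-th sequence has the symbol $1$ at position $0$. Then $T^nx_0\in E_i$ if and only if $n\in A_i$, and $r_p(T^nx_0)=0$ if and only if $p\mid n$.

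Let $\mu$ be a weak$^*$ limit point of the measures $\E_{n\in\Phi_j}\delta_{T^nx_0}$. It is invariant. By assumption, the union of finitely many sets $T^{-t}E_i$ has measure $1$. We apply Theorem \ref{rec} to these sets. The limit in that theorem does not depend on $t$, so we obtain $i$ and $q$ such that, for every $L$ and with $E=E_i$,
$$\lim_{N\to\infty}\E_{p\le N}\ \mu(E^{(p)})>0 .$$
By partial summation, $\sum_p\mu(E^{(p)})/p=\infty$. By Lemma \ref{entropy}, the clopen set $E^{(p)}\cap\{r_p=0\}$ has positive measure for infinitely many $p$. The conclusion follows from the definition of $\mu$.
\end{proof}

Theorem \ref{vdw} follows by taking $k=1$.

\subsection{Disjointness}\
\medskip

We first translate Proposition \ref{comb} into a statement about multiplicative systems.

\begin{lem}\label{transfer}
Let $(X,S)$ be a multiplicative system, $a,Q\in\N$, and $U,U'\subset X$ open sets. Assume that some $\Gamma_Q$-minimal set $X_0$ meets both $U$ and $S_aU'$. Then there is a multiple $d\in\N$ of $Q$ with the following property. For every $L\in\N$ there are $x\in U'$ and a natural number $n\equiv a\pmod Q$ such that
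$$S_{n+hd}\,x\in U\quad\text{for }0\le h\le L.$$
\end{lem}

\begin{proof}
By Lemma \ref{mult}(2) there is a finite set $F\subset M_Q$ with
$$X_0\subset\bigcup_{m\in F}S_m^{-1}U\quad\text{and}\quad X_0\subset\bigcup_{m\in F}S_{am}U'.$$
Fix $x_0\in X_0$. The sets $A_m=\{n\in M_Q:S_{mn}x_0\in U\}$, $m\in F$, cover $M_Q$. So finitely many of their translates cover $\N$. Let $m\in F$ and $q$ be given by Proposition \ref{comb}.

For $L\in\N$ take a prime $p>Q$ and $n'\in\N$ with $p(n'+hq)\in A_m$ for $0\le h\le L$. Let $b\in\{1,\ldots,Q\}$ be congruent to $p$ modulo $Q$. Then $mp/b\in\Gamma_Q$, so $S_{mp/b}x_0\in X_0$. Thus $S_{mp/b}x_0=S_{am'}x$ for some $m'\in F$ and $x\in U'$. For $0\le h\le L$ we get
$$S_{am'b(n'+hq)}\,x=S_{mp(n'+hq)}\,x_0\in U .$$
Since $b(n'+hq)\equiv p(n'+hq)\equiv1\pmod Q$, all the numbers $am'b(n'+hq)$ are congruent to $a$ modulo $Q$. In particular their common difference $d=am'bq$ is a multiple of $Q$. This difference ranges over a finite set as $L$ varies. So one value of $d$ occurs for arbitrarily large $L$, and it works for all $L$.
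\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications (2)$\Longrightarrow$(1)$\Longrightarrow$(3) are obvious.

\medskip
(3)$\Longrightarrow$(4). Let $Q$ be a period. The point $T^ny$ lies in the clopen set $\pi_Q^{-1}(\pi_Q(y)+1)$ exactly when $n\in M_Q$. Hence $\{S_nx:n\in M_Q\}$ is dense in $X$, and $\Gamma_Q$ acts topologically transitively.

\medskip
(4)$\Longrightarrow$(2). Fix nonempty open sets $U\subset X$ and $V\subset Y$. Take $Q$, $c$ and $L(\cdot)$ from Lemma \ref{periods}. For $1\le a\le Q$ let $G_a(U,V)$ be the set of $x\in X$ for which there are $n,d\in\N$ with
$$n\equiv a\pmod Q,\qquad Q\mid d,\qquad S_{n+hd}\,x\in U\ \text{ for }0\le h\le L(d).$$
This set is open. To see that it is dense, let $U'\subset X$ be nonempty and open. By (4), $U\cap S_\gamma S_aU'\ne\emptyset$ for some $\gamma\in\Gamma_Q$. By Lemma \ref{mult}(1), this open set meets a $\Gamma_Q$-minimal set $X_0$. Then $X_0$ meets both $U$ and $S_aU'$. Take $d$ from Lemma \ref{transfer} and apply that lemma with $L=L(d)$. This gives a point of $G_a(U,V)\cap U'$.

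Now let $x\in\bigcap_{a=1}^QG_a(U,V)$, and let $y\in Y$ be arbitrary. Choose $a$ with $\pi_Q(y)+a=c$, and take $n,d$ as in the definition of $G_a(U,V)$. Then $T^ny\in\pi_Q^{-1}(c)$. By Lemma \ref{periods} there is $0\le h\le L(d)$ with
$$(S_{n+hd}\,x,\ T^{n+hd}y)\in U\times V .$$
We let $U$ and $V$ run through countable bases and intersect all the sets $G_a(U,V)$. By Baire's theorem the intersection is a dense $G_\delta$ set, and (2) follows.

\medskip
The last two assertions hold because every $Q$ is a period of some minimal system, while a totally minimal system has only the period $1$ and $\Gamma_1=\Q_{>0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{every}]
Let $B=\{n\in\N:S_nx\in U,\ T^ny\in V\}$. Assume to the contrary that $|B\cap[1,N_j]|/N_j\to0$ for some sequence $N_j\to\infty$.

Take $Q$, $c$ and $L(\cdot)$ from Lemma \ref{periods}, and choose $a\in\N$ with $\pi_Q(y)+a=c$. By Lemma \ref{mult}(2) there is a finite set $F\subset M_Q$ such that the open sets $S_{am}^{-1}U$, $m\in F$, cover $X$. Let $\delta$ be a Lebesgue number of this cover. The family $\{S_{b/p}:1\le b\le Q,\ p\text{ prime}\}$ is equicontinuous. So we can cover $X$ by sets $X_1,\ldots,X_k$ whose images under all maps of this family have diameter less than $\delta$.

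Apply Proposition \ref{comb} to $\Phi_j=[1,N_j]$ and $A_i=\{n\in M_Q:S_nx\in X_i\}$, and let $i$ and $q$ be the result. Put
$$C=aQ\max F,\qquad L=\max\{L(d):\ Q\mid d,\ d\le Cq\}.$$
There is a prime $p>2C$ such that the sets
$$B_j=\{n\le N_j/p:\ p(n+hq)\in A_i\text{ for }0\le h\le L\}$$
satisfy $\limsup_j|B_j|/N_j>0$. Let $b\in\{1,\ldots,Q\}$ be congruent to $p$ modulo $Q$, and choose $m\in F$ with $S_{b/p}X_i\subset S_{am}^{-1}U$. For $n\in B_j$ and $0\le h\le L$ we have
$$S_{amb(n+hq)}\,x=S_{am}S_{b/p}S_{p(n+hq)}\,x\in U\quad\text{and}\quad amb(n+hq)\equiv a\pmod Q.$$
The difference $ambq$ of this progression is a multiple of $Q$ and is at most $Cq$. By Lemma \ref{periods}, one of its terms $amb(n+hq)$, $0\le h\le L$, belongs to $B$. For large $j$ this term is at most $C(N_j/p+Lq)\le N_j$. Each element of $B$ arises in this way from at most $L+1$ values of $n$. Hence $|B\cap[1,N_j]|\ge|B_j|/(L+1)$ for large $j$, a contradiction.
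\end{proof}

\section{Applications}

\subsection{The number of prime factors}\
\medskip

\begin{cor}\label{omega}
Let $R$ be a minimal homeomorphism of a compact metric space $X$ and let $(Y,T)$ be a minimal t.d.s. Then for all $x\in X$ and $y\in Y$, the sequence $(R^{\Omega(n)}x,T^ny)$ visits every nonempty open subset of $X\times Y$ with positive lower density.
\end{cor}

\begin{proof}
The multiplicative system $S_n=R^{\Omega(n)}$ is finitely generated. By Dirichlet's theorem each $\Gamma_Q$ contains a prime, so it acts minimally. Apply Theorem \ref{every}.
\end{proof}

Following \cite{HY05}, an {\em $m$-set} is a set which contains $\{n:T^ny\in V\}$ for some minimal t.d.s. $(Y,T)$, some $y\in Y$ and some nonempty open $V\subset Y$. It is shown there that a system with a transitive point $x$ is disjoint from all minimal systems exactly when the return times of $x$ to each of its neighbourhoods meet every $m$-set. Sets which meet every $m$-set are called {\em dynamically thick} in \cite{GL}. Let $\lambda(n)=(-1)^{\Omega(n)}$ be the Liouville function. Taking for $R$ the rotation on two points, we obtain the following.

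\begin{cor}
Each of the sets $\{n:\lambda(n)=1\}$ and $\{n:\lambda(n)=-1\}$ meets every $m$-set in a set of positive lower density. In particular, every orbit of every minimal t.d.s. is dense along each of these two sets.
\end{cor}

\subsection{Colourings and multiplicative functions}\
\medskip

If the multiplier in Theorem \ref{vdw} is not required to be prime, it can be given the same colour as the progression.

\begin{cor}\label{colour}
For every finite colouring of $\N$ there is $q\in\N$ such that for every $L\in\N$ there are $m,n\in\N$ for which
$$m,\ mn,\ m(n+q),\ \ldots,\ m(n+Lq)$$
all have the same colour.
\end{cor}

\begin{proof}
Extend the colouring in any way to a map $\chi:\Q_{>0}\to\{1,\ldots,k\}$. The group $\Q_{>0}$ acts on $\{1,\ldots,k\}^{\Q_{>0}}$ by $(S_\gamma x)(t)=x(\gamma t)$. The set
$$\bigcap_{j\ge1}\overline{\{S_m\chi:\ m\in\N,\ j!\mid m\}}$$
is nonempty, closed and invariant. Let $X$ be a minimal subset of it, and choose a colour $i$ such that $U=\{x\in X:x(1)=i\}$ is nonempty. Apply Lemma \ref{transfer} with $a=Q=1$ and $U'=U$, and call the resulting difference $q$. For each $L$ we get $x\in X$ and $n\in\N$ with $x(1)=x(n+hq)=i$ for $0\le h\le L$. Some $S_m\chi$ with $m\in\N$ agrees with $x$ at these finitely many coordinates.
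\end{proof}

\begin{cor}
Let $f$ be a completely multiplicative function from $\N$ to a finite abelian group. Then there is $q\in\N$ such that $f$ equals the identity on arbitrarily long arithmetic progressions with common difference $q$.
\end{cor}

\begin{proof}
Colour $\N$ by $f$. In Corollary \ref{colour} we have $f(m)=f(m)f(n+hq)$ for $0\le h\le L$.
\end{proof}

\subsection{Two examples}\
\medskip

We end by showing that Theorem \ref{vdw} cannot be improved in two natural ways.

\begin{exam}
The number $q$ cannot be bounded, even for partitions of $\N$ into two sets. Let $\ell$ be an odd prime. Let $f$ be the completely multiplicative function which has $f(\ell)=1$ and agrees with the Legendre symbol modulo $\ell$ on the integers coprime to $\ell$. If $\ell\nmid q$, then the numbers $n+hq$, $0\le h<\ell$, cover all residues modulo $\ell$. So $f(p(n+hq))$ takes both signs. Thus for either level set of $f$ we must have $\ell\mid q$.
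\end{exam}

\begin{exam}\label{ex-density}
Theorem \ref{vdw} fails for some sets of lower density arbitrarily close to $1$. Fix $k_0\in\N$ and put
$$t_k=(k+k_0)!,\qquad B=\{k+jt_k:\ k,j\in\N\},\qquad A=\N\setminus B.$$
The upper density of $B$ is at most $\sum_k1/t_k$, which is small when $k_0$ is large.

We claim that if $d,u\in\N$ and $u$ is coprime to $t_{2d}$, then every progression in $\N$ with difference $ud$ and $2t_{2d}$ terms meets $B$. Let $s$ be its first term, and choose $k\in[d,2d)$ with $k\equiv s\pmod d$. Since $d\mid t_k$ and $t_k\mid t_{2d}$, there is $h\in[t_k,2t_k)$ with $s+hud\equiv k\pmod{t_k}$. This term lies in $B$.

Given $q$, apply the claim with $(d,u)=(q,p)$ for the primes $p\nmid t_{2q}$, and with $(d,u)=(pq,1)$ for the finitely many other primes. It follows that the progressions in $A$ with difference $qp$ have length bounded independently of $p$.
\end{exam}

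Example \ref{ex-density} shows that our method depends on the finite covers which minimality provides. This leaves the following question open.

\begin{ques}
Does Theorem \ref{main} remain true if, instead of having dense minimal points, $(X,S)$ is only assumed to have an invariant probability measure of full support?
\end{ques}

\end{document}
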